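# Magnon Long-Time Tail in the Conductivity of Disordered Itinerant Ferromagnets

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the singular low-frequency contribution of spin waves to the conductivity of an isotropic, disordered ferromagnetic metal. Kirkpatrick and Belitz predicted a term $\Omega^{(d-2)/2}$ with an undetermined prefactor. We first show that gauge invariance makes this prefactor vanish to all orders. We then calculate the current-magnon vertex that survives, and sum the resulting one-loop diagram in closed form. At zero temperature, the spin-wave singularity is at least two powers of $\Omega$ weaker than predicted. At nonzero temperature in three dimensions, we find a new term $T(-i\Omega)^{5/4}$, or a positive $t^{-9/4}$ tail of the current correlations, which is stronger than the classical tail of a disordered conductor. Its amplitude is given explicitly for the disordered Stoner model at arbitrary partial polarization. Finally, two-sided bounds on the magnon Boltzmann operator show that magnon collisions preserve the exponent and add a factor $|\ln\Omega|^{-1/2}$.

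## I. Introduction

Soft modes make transport coefficients nonanalytic functions of the frequency [1]. In a disordered metal at $T=0$, diffusive particle-hole excitations produce a term $\Omega^{(d-2)/2}$ in the conductivity [2]. A nonzero temperature cuts this term off, leaving the weaker classical singularity $\Omega^{d/2}$ [3]. An isotropic ferromagnet has additional soft modes, the spin waves or magnons, which stay massless throughout the ordered phase.

Their effect on the conductivity was studied by Kirkpatrick and Belitz (KB) [4]. For the diagram with two magnon propagators they obtained a positive term proportional to $a^2\Omega^{(d-2)/2}$, at both zero and nonzero temperature. Here $a$ is a static coupling of the current to two magnons. KB found $a=0$ in saddle-point approximation, but argued that a momentum-dependent self-energy makes it nonzero. They did not calculate it.

Later work has concentrated on dc transport. Misra et al. [5] and Danon, Ricottone, and Brouwer [6] evaluated the diagrams with one magnon propagator, and the latter found a $T^{(d+2)/2}$ correction for large exchange splitting. Magnon drag has been treated phenomenologically [7] and microscopically [8,9]. Closest to our calculation is that of Yamaguchi, Kohno, and Duine [8]. They obtained the current-magnon vertex of the $s$-$d$ model to first order in the magnon wave number $k$, and applied it to the current driven by a temperature gradient. The dissipative part of their vertex vanishes when spin is conserved. To our knowledge, the low-frequency singularity of the spin-conserving problem has not been reconsidered.

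In this paper we show that $a$ is exactly zero, and we find the singularity that replaces the KB term. This requires the vertex to order $k^3$, together with the magnon damping. The main results are Eqs. (4.8) and (3.17), which hold at the one-loop order considered by KB, and Eq. (5.9), which includes magnon collisions within kinetic theory.

The plan is as follows. Section II derives two exact Ward identities. In Sec. III we calculate the magnon propagator and the vertex in the disordered Stoner approximation. Section IV contains the one-loop conductivity, and Sec. V treats magnon collisions. We discuss the results and their limitations in Sec. VI.

## II. Spin waves in an electric field

### A. Definitions

We use the model of KB: electrons of mass $m$ and charge $e$ in a parabolic band, with a spin-independent white-noise potential and a local, spin-rotation invariant interaction. The magnetization $M=n_\uparrow-n_\downarrow>0$ points in the $z$ direction. We put $\hbar=k_B=1$ and $\int_{\bf k}=\int d^dk/(2\pi)^d$. Correlation functions are averaged over the disorder.

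The magnon operator and its propagator are

$$
b_{\bf k}=\frac{1}{\sqrt{MV}}\sum_j\sigma_j^+e^{-i{\bf k}\cdot{\bf x}_j},\qquad
g({\bf k},z)=\int_0^{1/T}\!d\tau\,e^{z\tau}\langle b_{\bf k}(\tau)b^\dagger_{\bf k}\rangle . \tag{2.1}
$$

Here $V$ is the volume, $\sigma^+=|{\uparrow}\rangle\langle{\downarrow}|$, and $z=i\omega$, with $\omega$ a bosonic Matsubara frequency. With $J$ the total current in the $x$ direction, we define the vertex $\Lambda$ by

$$
\int d\tau_1d\tau_2\,e^{z_1\tau_1-z_2\tau_2}\langle T_\tau\, b_{\bf k}(\tau_1)b^\dagger_{\bf k}(\tau_2)J(0)\rangle
=g({\bf k},z_1)\,\Lambda({\bf k};z_1,z_2)\,g({\bf k},z_2). \tag{2.2}
$$

A homogeneous vector potential $A$ thus changes $g^{-1}$ by $-A\Lambda$. We write $z_1-z_2=is$ with $s\ge0$. Real frequencies correspond to $s\to-i\Omega+0$.

### B. Ward identities

A static homogeneous vector potential is removed by a gauge transformation that leaves $b_{\bf k}$ unchanged. In a normal metal it therefore has no effect on $g$, and

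$$
\Lambda({\bf k};z,z)=0\qquad\text{for all }{\bf k},z. \tag{2.3}
$$

This can also be seen diagram by diagram. Inserting the static current vertex into a bare electron line is the same as applying $e\,\partial/\partial p_x$ to it. Interaction lines, impurity lines, and spin vertices depend only on momentum transfers. The sum of all insertions into a closed electron loop is hence a total derivative with respect to the loop momentum, and integrates to zero.

The constant $a$ of KB results from neglecting the frequency dependence of the vertex and expanding it to first order in ${\bf k}$; see their Eqs. (4.13), (4.14), and (4.23c). Equation (2.3) therefore gives

$$
a=0 \tag{2.4}
$$

to all orders in the interaction and the disorder. Whatever a momentum-dependent self-energy contributes to $a$ is cancelled by the accompanying vertex corrections.

The second identity follows from conservation of the total spin, $S^\pm=\sum_j\sigma_j^\pm$. For the propagator, this gives

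$$
g(0,z)=-1/z . \tag{2.5}
$$

Now let $X^a=\sum_jx_j\sigma^a_j$. To first order in $k_x$, the correlation function in Eq. (2.2) is

$$
\frac{ik_x}{MV}\Big[\langle T_\tau S^+(\tau_1)X^-(\tau_2)J\rangle-\langle T_\tau X^+(\tau_1)S^-(\tau_2)J\rangle\Big].
$$

We differentiate the first term with respect to $\tau_1$ and the second with respect to $\tau_2$. Since $S^\pm$ commute with $J$ and with the Hamiltonian, only the commutators $[S^\pm,X^\mp]=\pm X^z$ contribute. The Fourier transform of the bracket is thus $(z_2^{-1}-z_1^{-1})\,\chi_{XJ}$, where $\chi_{XJ}$ is the response of $X^z$ to $A$.

The spin current is $e\dot X^z/V=(\sigma_\uparrow-\sigma_\downarrow)E$, with $\sigma_{\uparrow,\downarrow}$ the exact spin-resolved conductivities. Since $E=-\dot A$, we have $\chi_{XJ}=-V(\sigma_\uparrow-\sigma_\downarrow)/e$. Removing the external propagators by means of Eq. (2.5), we obtain

$$
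\frac{\partial\Lambda}{\partial k_x}\Big|_{{\bf k}=0}=s\,\mu_0(s),\qquad \mu_0=\frac{\sigma_\uparrow-\sigma_\downarrow}{eM}. \tag{2.6}
$$

This is the familiar spin-wave Doppler shift $\mu_0{\bf k}\cdot{\bf E}$ [10], and it agrees with the perturbative result of Ref. [8].

It is important that Eqs. (2.5) and (2.6) hold at all frequencies. They exclude a term $\omega|\omega|$ in $g^{-1}$, and terms $k_x\omega$ or $k_x\omega^2$ in $\Lambda$. These would otherwise be at least as large as the terms we calculate next.

## III. Disordered Stoner approximation

### A. Magnon propagator

We use the saddle point of KB, which treats the interaction in Hartree-Fock approximation and the disorder in self-consistent Born approximation. Together with the corresponding ladder sums, it obeys both Ward identities. Explicit coefficients will be given for $d=3$, where the mean free path $\ell\equiv1/\kappa$ is independent of the energy, and the variance of the potential is $\pi\kappa/m^2$.

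With the energy $\epsilon$ measured from the bottom of either spin band, the Green function is

$$
{\cal G}({\bf p},\epsilon)=\frac{-2m}{p^2+\lambda^2},\qquad \lambda=\frac{\kappa}{2}+\zeta,\qquad \zeta=\sqrt{-2m\epsilon},\quad {\rm Re}\,\zeta>0. \tag{3.1}
$$

At the Fermi level, $\zeta=-ip_\sigma$ for the retarded (R) function and $\zeta=ip_\sigma$ for the advanced (A) one. The exchange splitting is $2\Delta=(p_\uparrow^2-p_\downarrow^2)/2m$, and we assume $p_\downarrow>0$. One has $n_\sigma=p_\sigma^3/6\pi^2$ and $\sigma_\sigma=e^2\ell p_\sigma^2/6\pi^2$. In terms of

$$
q_\pm=p_\uparrow\pm p_\downarrow,\qquad N_\pm=q_\pm^2+\kappa^2,
$$

the static Doppler coefficient is

$$
\mu_0=\frac{4e\ell\,q_+}{3q_+^2+q_-^2}. \tag{3.2}
$$

The convolution of two Green functions is $(m^2/\pi)I$, where

$$
I=k^{-1}\arctan(k/Y),\qquad Y=y+\kappa,\qquad y=\zeta+\zeta' .
$$

The impurity ladder replaces $I$ by

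$$
P(y)=\frac{I}{1-\kappa I}=\frac1y-\frac{k^2}{3y^2Y}+k^4\Big(\frac{4}{45y^2Y^3}+\frac{1}{9y^3Y^2}\Big)+O(k^6). \tag{3.3}
$$

For opposite spins at the Fermi level, $y=\pm iq_-$ or $\pm iq_+$. The spin-flip ladder is thus massive, and the expansion is regular.

The spin-flip bubble is $\chi_0=-(m^2/\pi)\,T\sum P$, summed over the fermionic frequency. The magnon propagator is given by $g^{-1}=M/\chi_0-2\Delta$, with $\chi_0(0,z)=M/(2\Delta-z)$. At small real frequency,

$$
{\rm Im}\,\chi_0=\frac{m^2\omega}{2\pi^2}{\rm Re}\big[P(iq_-)-P(iq_+)\big]\simeq\frac{m^2\kappa F}{6\pi^2}\,\omega k^2,\qquad
F=\frac{1}{q_-^2N_-}-\frac{1}{q_+^2N_+}.
$$

It follows that

$$
g^{-1}({\bf k},i\omega)=\omega_k-i\omega+\alpha|\omega|,\qquad \omega_k=Dk^2,\qquad\alpha=\eta k^2, \tag{3.4}
$$

$$
\eta=\frac{4\Delta^2}{M}\,\frac{m^2\kappa F}{6\pi^2}=\frac{\kappa\,p_\uparrow p_\downarrow\,(q_+^2+N_-)}{(p_\uparrow^3-p_\downarrow^3)\,N_+N_-}. \tag{3.5}
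$$

Here $D>0$ is the spin-wave stiffness, equal to $\Delta/6k_F^2$ in a clean weak ferromagnet [4]. The magnon occupation decays at the rate

$$
\Gamma_k=\frac{2\alpha\omega_k}{1+\alpha^2}\simeq\gamma k^4,\qquad\gamma=2\eta D . \tag{3.6}
$$

This is the known damping by transverse spin diffusion [11].

We take $T$ to be small compared to $Dq_-^2$, the elastic scattering rates, and the minority Fermi energy. The expansions then apply to all thermal magnons, and their coefficients can be evaluated at $T=0$.

### B. Form of the vertex

At low frequencies, $\Lambda$ is $4e\Delta^2/M$ times the sum of two electron triangles, one for each spin of the line that carries the current vertex. Both spin vertices are dressed with ladders. The ladder at the current vertex vanishes by inversion symmetry.

Each triangle is a fermionic frequency sum of a function that contains no soft ladder. Hence $\Lambda({\bf k};i\omega+is,i\omega)$ is continuous, and it is analytic in each of the three sectors separated by $\omega=0$ and $\omega=-s$. It also obeys $\Lambda(z_1,z_2)=\Lambda(z_2,z_1)=\overline{\Lambda(\bar z_1,\bar z_2)}$, as one sees from Eq. (3.9) below.

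By Eq. (2.3), $\Lambda$ is proportional to $s$ in the two outer sectors. To linear order in the frequencies, continuity then fixes it in the middle sector:

$$
\Lambda=k_x\times\begin{cases} v\,s, & \omega\ge0,\\ v\,(\omega+s)-\bar v\,\omega, & -s\le\omega\le0,\\ \bar v\,s, & \omega\le-s.\end{cases} \tag{3.7}
$$

By Eq. (2.6), $v=\mu_0+O(k^2)$. We keep the leading real and imaginary parts, and write

$$
v=\mu_0+i\alpha\mu_1,\qquad\mu\equiv\mu_1-\mu_0 . \tag{3.8}
$$

The vertex thus contains only one new constant, $\mu_1$. In a static field the magnon frequency becomes $\omega_k+\mu_0{\bf k}\cdot{\bf E}$, and the decay rate becomes $2\alpha(\omega_k-\mu\,{\bf k}\cdot{\bf E})$. We will call $\mu$ the drag mobility. A current-induced torque of this third-order gradient type is known from drift-diffusion theory [12].

### C. The drag mobility

To find $\mu_1$, we continue the middle sector to $z_{1,2}=\omega\pm i0$ with $\omega$ real. There Eq. (3.7) gives $\Lambda^{RA}=2\mu_1\alpha\omega k_x$.

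Let lines 1 and 2 of a triangle meet at the current vertex, and let line 3 carry the momentum ${\bf p}-{\bf k}$. Expressing $2{\bf p}\cdot{\bf k}$ through the denominators gives

$$
\int_{\bf p}\frac{p_x}{(p^2+\lambda_i^2)\,[({\bf p}-{\bf k})^2+\lambda_3^2]}=\frac{k_x}{8\pi k^2}\,(\lambda_i-\lambda_3+r_iI_i),
$$

where $r_i=k^2+\lambda_3^2-\lambda_i^2$, and $I_i$ refers to lines $i$ and 3. By partial fractions, the dressed triangle is

$$
{\cal T}=\frac{m^2k_x}{\pi k^2}\;\frac{\lambda_1-\lambda_2+r_1I_1-r_2I_2}{(\lambda_1^2-\lambda_2^2)(1-\kappa I_1)(1-\kappa I_2)} . \tag{3.9}
$$

We need it only for equal energies on lines 1 and 2. If both are retarded or both are advanced, then ${\cal T}=(m^2/\pi)\,\partial P/\partial k_x$. Otherwise $\lambda_1+\lambda_2=\kappa$. We substitute $(1-\kappa I_i)^{-1}=1+\kappa P_i$. The coefficient of $P_1P_2$ is proportional to $\lambda_1+\lambda_2-\kappa$ and drops out, leaving

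$$
{\cal T}^{RA}=\frac{m^2k_x}{\pi\kappa k^2}\sum_{\zeta=\zeta_1,\zeta_2}\Big[\frac12+\frac{W(y)}{2\zeta}-yP(y)\Big]_{y=\zeta+\zeta_3}, \tag{3.10}
$$

$$
W=(k^2+yY)P=Y+\frac{2k^2}{3y}+k^4\Big(\frac{4}{45yY^2}-\frac{2}{9y^2Y}\Big)+O(k^6). \tag{3.11}
$$

The frequency sum is done as in the theory of Coulomb drag [13]. With the current on the minority line, and $f$ the Fermi function, the three branch cuts yield

$$
\int\frac{d\epsilon}{2\pi i}\Big\{[f(\epsilon)-f(\epsilon+\omega)]\big({\cal T}^{RA;A}-{\cal T}^{RA;R}\big)+f(\epsilon+\omega)\big({\cal T}^{AA;A}-{\cal T}^{RR;R}\big)\Big\}.
$$

The last superscript refers to line 3. We subtract one half of each of the two continuations that have $z_1$ and $z_2$ on the same side of the real axis. Summed over both triangles, these vanish by Eq. (2.3). What remains is a Fermi-surface term,

$$
\int\frac{d\epsilon}{2\pi i}[f(\epsilon)-f(\epsilon+\omega)]\,(\Xi^A-\Xi^R)\simeq-\frac{\omega}{\pi}\,{\rm Im}\,\Xi^R, \tag{3.12}
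$$

with $\Xi^j={\cal T}^{RA;j}-\frac12({\cal T}^{RR;j}+{\cal T}^{AA;j})$.

In the other triangle both ${\bf k}$ and $\omega$ are reversed, so it is given by the same expression with $p_\uparrow\leftrightarrow p_\downarrow$. The terms $yP$ and $\partial P/\partial k_x$ at $y=\pm iq_-$ cancel between the two, and we find

$$
\Lambda^{RA}=\frac{4e\Delta^2}{M}\,\frac{m^2\omega}{\pi^2}\bigg\{\frac{k_x\,q_+}{2\kappa k^2p_\uparrow p_\downarrow}{\rm Re}\big[W(iq_-)-W(iq_+)\big]-{\rm Im}\Big[\frac{2k_x}{\kappa k^2}\,yP+\frac{\partial P}{\partial k_x}\Big]_{y=iq_+}\bigg\}. \tag{3.13}
$$

We now insert Eqs. (3.3) and (3.11). The terms linear in $k$ cancel, as Eq. (2.6) requires. At third order the curly bracket is $k_xk^2Z$, with

$$
Z=\frac{q_+(H_--H_+)}{2p_\uparrow p_\downarrow}-\frac{8(q_+^2+5\kappa^2)}{45\,q_+N_+^3}-\frac{4\kappa^2}{9\,q_+^3N_+^2},\qquad
H_\pm=\frac{2}{9q_\pm^2N_\pm}-\frac{8}{45N_\pm^2}. \tag{3.14}
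$$

Comparison with Eq. (3.5) gives $\mu_1=3e\ell Z/F$. Both $Z$ and $F$ contain the factor $q_+^2-q_-^2=4p_\uparrow p_\downarrow$. After cancelling it we have

$$
\mu_1=\frac{4e\ell q_+}{3}\bigg[\frac{1}{N_+}+\frac{N_-}{q_+^2(q_+^2+N_-)}-\frac{4q_-^2q_+^2(N_++2N_-)}{5N_-N_+^2(q_+^2+N_-)}\bigg]. \tag{3.15}
$$

The golden rule provides an independent check for $\kappa\ll q_-$. A magnon then decays by an impurity-assisted transition ${\bf p}{\uparrow}\to{\bf p}'{\downarrow}$, with an amplitude proportional to

$$
\frac{1}{2\Delta+{\bf k}\cdot{\bf p}'/m-k^2/2m}-\frac{1}{2\Delta+{\bf k}\cdot{\bf p}/m+k^2/2m}.
$$

Each event leads to a mean charge displacement $e\ell(\hat{\bf p}'-\hat{\bf p})$. Averaging this over both Fermi spheres, with the squared amplitude as the weight, gives $\mu_1{\bf k}$ with

$$
\mu_1=\frac{4e\ell}{15q_+}\,\frac{q_+^2+2q_-^2}{q_+^2+q_-^2}. \tag{3.16}
$$

This is the limit $N_\pm\to q_\pm^2$ of Eq. (3.15).

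Subtracting Eq. (3.2) from Eq. (3.15), we obtain the drag mobility,

$$
\mu=-\frac{4e\ell\,q_-^2}{15\,q_+}\bigg[\frac{4q_+^4(N_++2N_-)}{N_-N_+^2(q_+^2+N_-)}-\frac{5q_+^2}{N_+(q_+^2+N_-)}-\frac{5}{3q_+^2+q_-^2}\bigg]. \tag{3.17}
$$

In the metallic regime, $q_+\ell\gg1$, this reduces to

$$
\mu\simeq-\frac{4e\ell}{15q_+}\,\frac{(q_-\ell)^2}{1+(q_-\ell)^2}\bigg[\frac{4q_+^2+3q_-^2}{q_+^2+q_-^2}-\frac{5q_-^2}{3q_+^2+q_-^2}\bigg]. \tag{3.18}
$$

The bracket lies between $9/4$ and $4$, so $\mu\neq0$ at every partial polarization. For a weak ferromagnet with elastic scattering time $\tau$,

$$
\mu\simeq-\frac{8}{15}\,\frac{e\tau}{m}\,\frac{(2\Delta\tau)^2}{1+(2\Delta\tau)^2}. \tag{3.19}
$$

## IV. Conductivity to one-loop order

The magnons contribute ${\rm Tr}\ln g^{-1}[A]$ to the effective action. Expanding to second order in $A$, we obtain $\delta\sigma=\sigma_1+\sigma_2$, with

$$
\sigma_1=-\frac Ts\sum_\omega\int_{\bf k}\Lambda_2\,g({\bf k},i\omega),\qquad
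\sigma_2=-\frac Ts\sum_\omega\int_{\bf k}\Lambda^2\,g({\bf k},i\omega+is)\,g({\bf k},i\omega). \tag{4.1}
$$

Here $\Lambda_2$ is the vertex with two vector potentials. These are the magnon parts of the two diagrams in Fig. 2 of KB.

### A. The diagram with one magnon

Like $\Lambda$, the vertex $\Lambda_2$ contains no soft ladder, since the only same-spin ladders allowed by inversion symmetry connect equal Matsubara frequencies. It is therefore continuous and piecewise analytic, with sector boundaries at $\omega=0,\pm s$.

Gauge invariance makes $\Lambda_2$ vanish at $s=0$. At ${\bf k}=0$ it is proportional to $\omega$, because the spin is still conserved in the presence of $A$. Hence $\Lambda_2=O\big(s\,(k^2+|\omega|)\big)$. At $T=0$ the singular part of $\sigma_1$ comes from $\omega\sim\omega_k\sim s$. It is at most of order $s^{(d+2)/2}$, up to a logarithm in even dimensions. This matches the temperature exponent of Ref. [6].

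At $T>0$, we extend the branch of $\Lambda_2$ valid for $0\le\omega\le s$ to all $\omega\ge0$, and add the difference of the two branches for $\omega\ge s$. We treat negative $\omega$ likewise. In the first sum, $s$ does not enter the propagator. In the second, it enters as $g({\bf k},is+2\pi iTn)$, and the term $n=0$ is absent by continuity. Thus $\sigma_1$ is analytic for $|s|<2\pi T$.

### B. The diagram with two magnons

With Eqs. (3.4) and (3.7), the frequency sum in $\sigma_2$ can be done exactly. Let $c=\alpha-i$, $g_1=g({\bf k},i\omega+is)$, and $g_2=g({\bf k},i\omega)$. Each boundary point is shared equally between adjacent sectors, which we indicate by a prime on the sum. We define

$$
\Phi(s)=T\sum_{0\le\omega\le s}{}^{\!\prime}\ \frac{1}{\omega_k+c\,\omega}
=\frac{1}{2\pi c}\bigg[\Psi\Big(\frac{s+\omega_k/c}{2\pi T}\Big)-\Psi\Big(\frac{\omega_k/c}{2\pi T}\Big)\bigg], \tag{4.2}
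$$

where $\Psi(x)=\psi(1+x)-1/(2x)$ and $\psi$ is the digamma function.

For $\omega\ge0$ we have $g_1g_2=(g_2-g_1)/(cs)$. The sum telescopes and gives $k_x^2v^2s\,\Phi/c$. The sector $\omega\le-s$ gives the complex conjugate.

In the middle sector, $g_1^{-1}=\omega_k+c(\omega+s)$ and $g_2^{-1}=\omega_k-\bar c\,\omega$. Direct substitution verifies the two identities

$$
\frac{g_1^{-1}}{c}+\frac{g_2^{-1}}{\bar c}=s+\Gamma_k,\qquad
\frac{\Lambda}{k_x}=\mu\Gamma_k+\frac vc\,g_1^{-1}+\frac{\bar v}{\bar c}\,g_2^{-1}. \tag{4.3}
$$

They reduce $\Lambda^2g_1g_2$ to a linear combination of $g_1$, $g_2$, and a constant. Adding the three sectors, we obtain

$$
\sigma_2(s)=-\int_{\bf k}k_x^2\bigg\{\Big[\frac{\Phi(s)}{s}B(s)+{\rm c.c.}\Big]+\frac{2\alpha^2\mu_1^2}{\pi|c|^2}\bigg\}, \tag{4.4}
$$

$$
B(s)=\frac{\mu^2\Gamma_k^2}{\bar c\,(s+\Gamma_k)}+\Gamma_k\,\frac{\bar v\,(2\mu+\bar v)}{\bar c}+2s\,{\rm Re}\frac{v^2}{c}. \tag{4.5}
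$$

The complex conjugate is taken at real $s$, before the analytic continuation. This result holds for any ratio $s/T$. A large-$k$ cutoff is understood, and it affects only analytic terms.

### C. The nonanalyticity

We first consider $T=0$, where $\Phi=(2\pi c)^{-1}\ln(1+cs/\omega_k)$. At the pole $s=-\Gamma_k$ we have

$$
\omega_k-c\,\Gamma_k=-\omega_k\,c/\bar c. \tag{4.6}
$$

The residue of the curly bracket in Eq. (4.4) is then proportional to $\ln|c/\bar c|=0$, so the pole is absent. In the remaining singular region, $\omega_k\sim s$, one has $B=O(\alpha s)$, and the contribution is of order $s^{(d+4)/2}$. The total magnon singularity at $T=0$ is thus at most of order $\Omega^{(d+2)/2}$, up to a logarithm in even dimensions.

At $T>0$, Eq. (4.2) gives

$$
\frac{\Phi(s)}{s}=\frac{Tc}{2\omega_k(\omega_k+cs)}+\varphi_k(s),
$$

where $\varphi_k$ is analytic for $|s|<2\pi T$ and bounded as $k\to0$. We decompose the product of the first term and $B$ into partial fractions, using Eq. (4.6). The pole at $s=-\Gamma_k$ now survives and contributes

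$$
\sigma_{\rm pole}(s)=\mu^2\int_{\bf k}k_x^2\,\frac{T}{\omega_k^2}\,\frac{\Gamma_k^2}{s+\Gamma_k}. \tag{4.7}
$$

In $d=3$, the singularity of this integral comes from $k\sim s^{1/4}$ and is of order $s^{5/4}$. All other contributions are weaker:

1. The poles at $s=-\omega_k/c$ and $-\omega_k/\bar c$ have residues of order $T\alpha$, and give $O(s^{5/2})$.
2. The function $\varphi_k$ is smaller than $T/\omega_k^2$ by a factor of order $k^4$, and gives $O(s^{9/4})$.
3. By the Ward identities, the terms omitted in Eqs. (3.4), (3.7), and (3.8) change the position and residue of the pole in Eq. (4.7) only by relative amounts $O(k^2)$. They give $O(s^{7/4})$.

To evaluate Eq. (4.7), we use

$$
\frac{\Gamma_k^2}{s+\Gamma_k}=\Gamma_k-s+\frac{s^2}{s+\Gamma_k},\qquad
\int_0^\infty\frac{dk}{s+\gamma k^4}=\frac{\pi}{2\sqrt2}\,\gamma^{-1/4}s^{-3/4}.
$$

For frequencies small compared to the decay rate of a thermal magnon, $\Gamma_T=\gamma T^2/D^2$, we arrive at

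$$
\boxed{\ \delta\sigma(\Omega)=\delta\sigma(0)+i\Omega\,C_1+\frac{\mu^2\,T}{12\sqrt2\,\pi D^2\gamma^{1/4}}\,(-i\Omega)^{5/4}+O(\Omega^{7/4}).\ } \tag{4.8}
$$

Here $C_1$ is a real constant, and $\gamma$ and $\mu$ are given by Eqs. (3.5), (3.6), and (3.17).

Since ${\rm Re}\,(-i\Omega)^{5/4}=-\sin(\pi/8)\,|\Omega|^{5/4}$, the real part of the conductivity has a nonanalytic maximum at $\Omega=0$. Equivalently, the symmetrized current correlation function has the positive tail

$$
\frac1V\langle J(t)J(0)\rangle\simeq\frac{\Gamma(9/4)}{24\pi^2}\,\frac{\mu^2T^2}{D^2\gamma^{1/4}}\;t^{-9/4}, \tag{4.9}
$$

where $\Gamma(9/4)$ is the Euler gamma function.

## V. Effects of magnon collisions

In $d=3$, magnon-magnon scattering adds a term of order $T^2k^4\ln^2(T/\omega_k)$ to the decay rate [14]. This is of higher order in $T$, but it exceeds $\gamma k^4$ at sufficiently small $k$. One cannot simply add it to $\Gamma_k$, because the collisions conserve momentum and their gain terms must be controlled. In this section we do so within the magnon Boltzmann equation.

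### A. Kinetic equation

With $n(\omega)$ the Bose function, we consider

$$
\partial_tn_{\bf k}=-\Gamma_k\big[n_{\bf k}-n(\omega_k-\mu\,{\bf k}\cdot{\bf E})\big]+(\partial_tn_{\bf k})_{\rm coll},\qquad
\delta{\bf j}=\mu\int_{\bf k}{\bf k}\,\Gamma_kn_{\bf k}, \tag{5.1}
$$

where $\Gamma_k=\gamma k^4$. The driving term and the current both contain the on-shell vertex $\mu k_x\Gamma_k$ of Eq. (4.3). Without collisions, Eq. (5.1) reproduces Eq. (4.7) for $\omega_k\ll T$.

For the collisions we use Dyson's amplitude, $-4(D/M)\,{\bf k}_1\cdot{\bf k}_2$, which is fixed at long wavelengths by spin-rotation invariance [15]. We write $n_{\bf k}=n(\omega_k)-n'(\omega_k)\phi_{\bf k}$ and $h=1+n$. The linearized collision term in the equation for $\phi$ is $-{\cal C}\phi$, with

$$
({\cal C}\phi)_1=\frac{D}{\pi M^2}\int_{{\bf k}_2}({\bf k}_1\cdot{\bf k}_2)^2\,|{\bf k}_1-{\bf k}_2|\,\frac{n_2}{h_1}\,\big\langle h_3h_4\,(\phi_1+\phi_2-\phi_3-\phi_4)\big\rangle_S . \tag{5.2}
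$$

The average is over the sphere of final momenta allowed by energy and momentum conservation.

The operator ${\cal C}$ is symmetric and nonnegative in the scalar product $(\phi,\phi')=\int_{\bf k}(-n')\,\phi\,\phi'$. Let $L=\Gamma_k+{\cal C}$. Momentum conservation gives ${\cal C}k_x=0$, and hence $\Gamma_kk_x=Lk_x$. The conductivity that follows from Eq. (5.1) is therefore

$$
\sigma_{\rm kin}(s)=\mu^2\big(Lk_x,(s+L)^{-1}Lk_x\big)=\mu^2\big[(k_x,\Gamma_kk_x)-s\,(k_x,k_x)+s^2R(s)\big], \tag{5.3}
$$

with $R(s)=(k_x,(s+L)^{-1}k_x)$.

### B. Bounds on the collision operator

We split ${\cal C}=\nu+{\cal K}$, where the rate $\nu_k$ is the coefficient of $\phi_1$ in Eq. (5.2). In the intermediate steps we measure wave numbers in units of $\sqrt{T/D}$, and put

$$
x_i=k_i^2,\qquad x_0=x_1+x_2,\qquad u=|{\bf k}_1\cdot{\bf k}_2| .
$$

On the sphere of final states, $x_3=x_0-x_4$ is uniformly distributed between the roots $x_\pm$ of $x^2-x_0x+u^2$. The letter $C$ denotes numerical constants.

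The leading part of $\nu$ comes from $x_1\ll x_2\ll1$. There $n_2/h_1\simeq x_1/x_2$ and $\langle h_3h_4\rangle_S\simeq2x_2^{-2}\ln(x_2^2/u^2)$, which leads to the integral $\int_{x_1}^1(dx_2/x_2)\ln(x_2/x_1)$. The angular dependence of the logarithm and the remaining regions give at most a single logarithm. Restoring units, we recover Harris's result [14] in the form

$$
\nu_k=\gamma_Tk^4\big[l_k^2+O(1+l_k)\big],\qquad\gamma_T=\frac{T^2}{12\pi^3DM^2},\qquad l_k=\ln\Big(1+\frac{T}{\omega_k}\Big). \tag{5.4}
$$

To bound ${\cal K}$, we use the symmetry of its kernel and the inequality

$$
2|\phi_i\phi_j|\le\phi_i^2\,(h_j/h_i)^{1/2}+\phi_j^2\,(h_i/h_j)^{1/2}.
$$

This gives $|(\phi,{\cal K}\phi)|\le(\phi,\tilde\nu\phi)$. Here $\tilde\nu$ is the right-hand side of Eq. (5.2), with the combination of $\phi$'s replaced by $(h_2^{1/2}+h_3^{1/2}+h_4^{1/2})/h_1^{1/2}$.

By the symmetry $3\leftrightarrow4$, we may take $x_3$ to be uniform on $[x_-,x_0/2]$. Since $x_-\ge u^2/x_0$, elementary integration shows that

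$$
\langle x_3^{-1}\rangle_S\le\frac{\sqrt2}{u},\qquad\langle x_3^{-3/2}\rangle_S\le\frac{4}{u\sqrt{x_0}} .
$$

We also have $\max(1,1/x_i)\le h_i\le1+1/x_i$ and $h_4\le\min(h_3,1+2/x_0)$. Therefore

$$
\begin{aligned}
u^2\big\langle h_3h_4\,(h_2^{1/2}+h_3^{1/2}+h_4^{1/2})\big\rangle_S
&\le C\Big(1+\frac1{x_0}\Big)\Big[\Big(1+\frac1{k_2}\Big)(u^2+u)+\frac{u}{\sqrt{x_0}}\Big]\\
&\le C\Big(1+\frac1{x_0}\Big)\,k_1(1+k_2)(1+k_1k_2).
\end{aligned} \tag{5.5}
$$

The last step uses $u\le k_1k_2$ and $\sqrt{x_0}\ge k_2$. With $|{\bf k}_1-{\bf k}_2|\le\sqrt{2x_0}$, we get

$$
\tilde\nu_1\le C\gamma_T\,\frac{k_1}{h_1^{3/2}}\int_0^\infty dk_2\,k_2^2\,n_2\,\big(x_0^{1/2}+x_0^{-1/2}\big)(1+k_2)(1+k_1k_2). \tag{5.6}
$$

The factor $k_2^2n_2$ is bounded and decays rapidly. For $k_1\le1$, the integral is thus at most $C(1+|\ln k_1|)$, while $h_1^{-3/2}\le k_1^3$. For $k_1\ge1$, the whole expression is at most $C\gamma_Tk_1^3$. Since $\nu\le h^{1/2}\tilde\nu$, this also establishes Eq. (5.4) at large $k$.

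We conclude that $\tilde\nu_k\le C\gamma_Tk^4(1+l_k)$ for all $k$. In the sense of quadratic forms,

$$
\Gamma_k^-\le L\le\Gamma_k^+,\qquad\Gamma_k^\pm=\big[\gamma+\gamma_Tl_k^2\pm C\gamma_T(1+l_k)\big]k^4 . \tag{5.7}
$$

The gain terms thus carry at least one logarithm fewer than the loss term.

### C. The asymptotic singularity

At low temperature $\gamma_T\ll\gamma$. Because $2\gamma_Tl_k\le\sqrt{\gamma_T/\gamma}\,(\gamma+\gamma_Tl_k^2)$, the two bounds in Eq. (5.7) are then positive, and they differ by a relative amount $O(\sqrt{\gamma_T/\gamma})$, uniformly in $k$. Their ratio also tends to one as $k\to0$.

Inversion reverses inequalities between positive operators. For $s>0$ we therefore have

$$
\int_{\bf k}\frac{(-n')\,k_x^2}{s+\Gamma_k^+}\le R(s)\le\int_{\bf k}\frac{(-n')\,k_x^2}{s+\Gamma_k^-}. \tag{5.8}
$$

As $s\to0$, both integrals are dominated by $\Gamma_k^\pm\sim s$, where $l_k\simeq\frac12\ln(\Gamma_T/s)$ varies slowly. Both are thus asymptotic to the integral evaluated in Sec. IV C, with $\gamma$ replaced by $\gamma+\frac14\gamma_T\ln^2(\Gamma_T/s)$.

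It remains to continue to real frequencies. Since $R$ is the Stieltjes transform of a positive measure, the functions $R(\xi s)/R(\xi)$ are bounded on compact subsets of the cut $s$ plane, uniformly in $\xi>0$. As $\xi\to0$ they converge to $s^{-3/4}$ on the positive axis. By Vitali's theorem they also converge at $s=-i$. The singular part of Eq. (5.3) is hence

$$
\boxed{\ \sigma_{\rm sing}(\Omega\to0)\simeq\frac{\mu^2\,T}{12\sqrt2\,\pi D^2}\;\frac{(-i\Omega)^{5/4}}{\Big[\gamma+\dfrac{T^2}{48\pi^3DM^2}\,\ln^2\dfrac{\Gamma_T}{|\Omega|}\Big]^{1/4}}\,.\ } \tag{5.9}
$$

The pure power law of Eq. (4.8) holds down to the exponentially small frequency $\Gamma_T\exp(-2\sqrt{\gamma/\gamma_T})$. Below it, the singularity is proportional to $T^{1/2}\,\Omega^{5/4}|\ln\Omega|^{-1/2}$, and $\gamma$ drops out of the prefactor.

## VI. Discussion

The result has a simple interpretation. A magnon carries no charge, so it cannot couple to a static homogeneous vector potential. It does displace charge, by $\mu{\bf k}$, when it decays. This vertex is small, of order $k^5$. However, the relevant magnons live for a time of order $k^{-4}$, and their occupation numbers have large thermal fluctuations. Together these effects produce the $t^{-9/4}$ tail. At $T=0$ there are no such fluctuations, and the tail disappears. A similar absence of two-magnon singularities at $T=0$ is known for the longitudinal susceptibility [16].

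KB concluded that spin waves produce no logarithm in two dimensions. Our results strengthen this conclusion: at $T=0$ and one-loop order, the magnon term is smaller than the diffuson term by at least a factor $\Omega^2$, up to logarithms. Their prediction of a magnon-induced $\sqrt\Omega$ in bulk systems does not survive. A magnon singularity does exist at $T>0$, as they anticipated, but it has the exponent $5/4$ and the opposite sign. Since the diffuson anomaly is then cut off and the classical one has the exponent $3/2$, the magnon term dominates both as $\Omega\to0$.

The quantities $D$, $\gamma$, and $\mu$ can in principle all be measured by spin-wave spectroscopy, the last from the change of the linewidth in an electric field. Equation (4.8) then has no free parameter in its singular term. The effect is small, however. The total pole contribution, $\mu^2(k_x,\Gamma_kk_x)$, is proportional to $T^{7/2}$, so it does not alter the leading dc result of Ref. [6].

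The singularity also requires spin isotropy. With a Zeeman gap $\omega_0$ added to $\omega_k$, Eq. (4.7) shows that the $5/4$ law is cut off at $\Omega\sim\eta\omega_0^2/D$. This field dependence distinguishes it from the classical tail. Spin-orbit and dipolar interactions set similar lower limits in real materials.

Finally, we summarize the status of the results. The Ward identities, and with them $a=0$, are exact. Equation (4.8) is a one-loop result, and the explicit values of $\gamma$ and $\mu$ are those of the disordered Stoner approximation. Equation (5.9) is asymptotically exact for the kinetic equation (5.1), whose use beyond one-loop order is the standard quasiparticle assumption. We have not included elastic scattering of magnons, whose rate is of order $k^5$, or spin-conserving electron-magnon scattering [9], which is of higher order in $T$. We expect the first to be subleading and the second to renormalize $\gamma$ and $\mu$, but we have not proved that the exponent is unchanged to all orders.

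## References

[1] D. Belitz, T. R. Kirkpatrick, and T. Vojta, Rev. Mod. Phys. **77**, 579 (2005).

[2] P. A. Lee and T. V. Ramakrishnan, Rev. Mod. Phys. **57**, 287 (1985).

[3] M. H. Ernst, J. Machta, J. R. Dorfman, and H. van Beijeren, J. Stat. Phys. **34**, 477 (1984).

[4] T. R. Kirkpatrick and D. Belitz, Phys. Rev. B **62**, 952 (2000); arXiv:cond-mat/9912477.

[5] R. Misra, A. F. Hebard, K. A. Muttalib, and P. Wölfle, arXiv:0808.4103.

[6] J. Danon, A. Ricottone, and P. W. Brouwer, Phys. Rev. B **90**, 024405 (2014).

[7] M. E. Lucassen, C. H. Wong, R. A. Duine, and Y. Tserkovnyak, Appl. Phys. Lett. **99**, 262506 (2011).

[8] T. Yamaguchi, H. Kohno, and R. A. Duine, arXiv:1812.00720.

[9] H. Funaki and G. Tatara, arXiv:2208.00622.

[10] P. Lederer and D. L. Mills, Phys. Rev. **148**, 542 (1966); J. Fernández-Rossier, M. Braun, A. S. Núñez, and A. H. MacDonald, Phys. Rev. B **69**, 174412 (2004).

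[11] E. M. Hankiewicz, G. Vignale, and Y. Tserkovnyak, arXiv:0804.0820; Y. Tserkovnyak, E. M. Hankiewicz, and G. Vignale, arXiv:0810.1340.

[12] C. A. Akosa et al., Phys. Rev. B **91**, 094411 (2015).

[13] A. Kamenev and Y. Oreg, Phys. Rev. B **52**, 7516 (1995).

[14] A. B. Harris, Phys. Rev. **175**, 674 (1968); erratum, **184**, 606 (1969).

[15] F. J. Dyson, Phys. Rev. **102**, 1217 (1956); C. P. Hofmann, Phys. Rev. B **60**, 388 (1999).

[16] S. Bharadwaj, D. Belitz, and T. R. Kirkpatrick, arXiv:1607.06790.
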